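# Integration in finite terms with special functions: a general Liouville theorem and a decision procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove one Liouville theorem for all holonomic special functions, over any differential field of characteristic zero. It allows arbitrary composition, inversion and implicit definition, and it applies to linear differential equations as well as to integrals. In particular we obtain the Liouville principle for polylogarithms of all weights. We then give an algorithm that decides whether an arbitrary elementary function can be integrated in terms of exponential integrals, error functions and incomplete gamma functions. We also show that $\int x^x\,dx$ has no closed form in terms of holonomic functions and their inverses.

## 1. Introduction

### Previous results

Liouville's theorem describes the possible form of an elementary integral, and the algorithm of Risch and Bronstein [Ri, Br] decides whether one exists. For special functions, Liouville principles have been proved one family at a time.

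- Singer, Saunders and Caviness [SSC] treated a class containing $\operatorname{erf}$ and $\operatorname{li}$. Leerawat and Laohakosol [LL] and Hebisch [H1] treated $\operatorname{Ei}$ and $\Gamma(a,z)$. For irrational $a$, [H1] requires the base field to be "log-explicit".
- The dilogarithm was treated by Baddoura [Ba2], Kaur and Srinivasan [KS], and Hebisch [H2]. Baddoura [Ba1] conjectured a principle for all polylogarithms. Hebisch [H2] proved the exponential step of the expected induction in all weights, but the primitive step only in weight two.
- Hebisch [H3] treated elliptic integrals, elliptic functions and Lambert's function; see also [KuS]. Jaoui and Kirby [JK] treated functions defined implicitly from $\exp$, also as solutions of linear differential equations.

Cherry [Ch] and Knowles [Kn] gave decision procedures involving $\operatorname{li}$ or $\operatorname{erf}$ for classes of purely transcendental towers. Hebisch announced a complete algorithm for $\operatorname{Ei}$ and $\Gamma$ (see [H1]), but I know of no published proof. Blake's recent method [Bl] handles towers with one radical and rational $a$, and is not a decision procedure.

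### Definitions

Let $C$ be an algebraically closed field of characteristic zero. All differential fields contain $C$ and lie in a differentially closed field $\mathcal U$ with constant field $C$. We write $D$ or $'$ for the derivation. The symbols $\log u$ and $\exp u$ denote any solutions in $\mathcal U$ of the corresponding differential equations, with $\exp u\neq0$.

A **special system** $(M,A)$ is a smooth affine $C$-variety $M$ with a square matrix $A$ of regular $1$-forms satisfying $dA=A\wedge A$. For $u\in M(L)$, let $A_u$ be the pullback of $A$ to $\Omega_{L/C}$. A **value** of the system at $u$ is an invertible matrix $Y$ with
$$Y'=A_u(D)\,Y.$$
Analytically, $Y=\Phi(u(x))$, where $d\Phi=A\Phi$. Every holonomic (D-finite) function of one or several variables is an entry of such a $\Phi$. Examples are Bessel and hypergeometric functions, abelian integrals and multiple polylogarithms.

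Let $K$ be an algebraically closed differential field. Let $L\supset K$ be a differential field that is finitely generated as a field over $K$. We call $L$ a **special extension** with systems $(M_i,A_i)$, $1\le i\le m$, if there are points $u_i\in M_i(L)$ and values $Y_i$ at $u_i$, with entries in $L$, such that $X=0$ is the only $K$-derivation of $L$ obeying the chain rules
$$XY_i=(A_i)_{u_i}(X)\,Y_i\qquad(1\le i\le m).$$

A tower in which each step is algebraic, or adjoins a value at a point of the preceding field, is special: such an $X$ vanishes step by step. A step may also adjoin a solution $u$ of $\varphi(u)=w$ together with $\Phi(u)$, where $\varphi$ is a nonconstant entry of $\Phi$ and $w$ lies in the preceding field. Indeed, the chain rule then gives $\varphi'(u)Xu=0$. The same holds for square systems of equations with nonzero Jacobian. Thus Lambert's function and elliptic functions are covered.

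### New results

**Theorem A.** *Let $L/K$ be a special extension with systems $(M_i,A_i)$, $1\le i\le m$. Let $y\in L$ satisfy a nonzero linear differential equation over $K$. Then there are points $w_i\in M_i(K)$ with the following property.*

*Let $P$ be generated over $K$ by values of the $m$ systems at the $w_i$. Let $\Theta$ be the $C$-span of*
$$\{p\in P:\ p'\in K\}\quad\text{and}\quad\{\log e:\ e\in P^*,\ e'/e\in K\}.$$

*(a) If $y'\in K$, then $y\in\Theta$.*

*(b) In general, $y$ is algebraic over $P(\Theta,\exp\Theta)$.*

So the same special functions, used the same number of times, suffice with arguments in $K$. The only nesting that survives is a final layer of logarithms and exponentials, as in $x^\pi=\exp(\pi\log x)$.

For the classical integral functions this becomes explicit. Besides $\exp$ and $\log$, consider the following systems.

- The *gamma system* with parameter $a\in C$ gives $z^ae^z$ and $\int z^{a-1}e^z\,dz$, which is $\Gamma(a,-z)$ up to constants. The case $a=0$ gives $\operatorname{Ei}$, $\operatorname{li}$, $\operatorname{Si}$ and $\operatorname{Ci}$. The case $a=\frac12$ gives $\operatorname{erf}$ and the Fresnel integrals.
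- The *polylogarithm system* of weight $k+1$ gives $\log z$ and $\operatorname{Li}_1(z),\dots,\operatorname{Li}_{k+1}(z)$. Equivalently [H2, §2], it gives $\log z$ and $\int(\log z)^j\,dz/(1-z)$ for $0\le j\le k$.
- An *abelian system* gives $\int\omega$, for a regular $1$-form $\omega$ on a smooth affine curve.

**Theorem B.** *Let $K$ be any differential field and $f\in K$. Then $f$ has a primitive in a special extension of $\bar K$ with these systems if and only if*
$$f=Q'+\sum_i g_i\frac{v_i'}{v_i}+\sum_j c_j(\log h_j)^{k_j}\frac{h_j'}{1-h_j}+\sum_l d_l\,(\omega_l)_{u_l}(D),\qquad \frac{g_i'}{g_i}=v_i'+a_i\frac{v_i'}{v_i}.$$
*Here $a_i,c_j,d_l\in C$, the elements $g_i,v_i,h_j$ and the points $u_l$ are defined over $\bar K$, and $Q$ is a polynomial over $\bar K$ in logarithms of elements of $\bar K$. Only parameters $a_i$ and forms $\omega_l$ of the given extension occur, and the weights $k_j+1$ do not exceed its largest weight.*

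This proves Baddoura's conjectured principle, in the formulation of [H2]. It also removes the log-explicit hypothesis of [H1].

**Theorem C.** *Let $C$ be the algebraic closure of an explicitly given finitely generated field. Let $K$ be an explicitly given elementary extension of $C(x)$, with algebraic steps allowed anywhere. There is an algorithm which, given $f\in K$, decides whether $f$ has a primitive in a special extension of $\bar K$ with $\exp$, $\log$ and gamma systems, and finds one if it exists. The parameters $a\in C$ are arbitrary and are found by the algorithm. The same holds if only $\operatorname{Ei}$, only $\operatorname{erf}$, or only these two are allowed.*

By Theorem B, this decides integrability in the gamma extensions of [H1].

**Corollary D.** *No special extension of $\overline{C(x)}$ contains a primitive of $x^x$.*

The use of derivations commuting with $D$ goes back to Liouville and was made explicit in [Ni, H3]. The use of the connection form follows the tradition of Ax and Rosenlicht, as developed in [BCFN].

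### Standard facts

**(F1)** (Chevalley; [Bo, §7].) Let $\mathfrak l\subset\mathfrak{gl}_n(C)$ be a Lie algebra, and let $G$ be the smallest algebraic group whose Lie algebra contains $\mathfrak l$. Then $G$ is connected and $\operatorname{Lie}[G,G]=[\mathfrak l,\mathfrak l]$.

**(F2)** (Kolchin [Ko2].) If $G$ is a connected linear algebraic group over $C$ and $b\in\mathcal U\otimes\operatorname{Lie}G$, then $T'=bT$ has a solution in $G(\mathcal U)$.

**(F3)** (Kolchin–Ostrowski [Ko1].) Suppose $z_i'\in F$ and $u_j'/u_j\in F$, and the $z_i,u_j$ are algebraically dependent over the differential field $F$. Then $F$ contains a nontrivial $C$-linear combination of the $z_i$ or a nontrivial power product of the $u_j$.

**(F4)** ([Ro, Proposition 4].) If $dw+\sum c_i\,du_i/u_i=0$ in $\Omega_{F/C}$, with $c_i\in C$ linearly independent over $\mathbb Q$, then $w$ and all $u_i$ lie in $C$.

## 2. Proof of Theorem A

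Combine the systems into one block-diagonal system $(M,A)$ on $M=\prod M_i$, with point $u$ and value $Y$.

### Step 1. A Lie algebra

Consider the following matrix over $\Omega_{L/C}$:
$$\varpi=Y^{-1}(dY-A_uY).$$
We have $\varpi(D)=0$, and $dA=A\wedge A$ gives $d\varpi=-\varpi\wedge\varpi$. By Cartan's formula, the Lie derivative $\mathcal L_D\varpi$ vanishes.

Since $DK\subset K$, the operator $\mathcal L_D$ acts on $\Omega_{L/K}$. The definition of a special extension says that the entries of $\varpi$ span $\Omega_{L/K}$. Choose a basis $\omega_1,\dots,\omega_d$ among them, with dual basis $X_1,\dots,X_d$ of $\operatorname{Der}(L/K)$.

For each entry $\omega$ of $\varpi$ and each $X\in\operatorname{Der}(L/K)$, the equation $\mathcal L_D\omega=0$ reads
$$\omega(X)'=\omega([D,X]).$$
Hence $\mathfrak l=\bigoplus CX_j$ is exactly the Lie algebra of $K$-derivations commuting with $D$. Moreover $\rho(X):=\varpi(X)$ is a constant matrix for $X\in\mathfrak l$. Evaluating $d\varpi=-\varpi\wedge\varpi$ on two elements of $\mathfrak l$ shows that $\rho$ is a representation. It is faithful, because the entries of $\varpi$ span $\Omega_{L/K}$.

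### Step 2. Specialization

Choose a finitely generated $K$-algebra $R$ with fraction field $L$ over which $u$, $Y$ and $Y^{-1}$ are defined. Let it also contain $y$ and the entries of the matrices $Z^{\pm1}$ of Step 4. After inverting one element, $R$ is stable under $D$ and $\mathfrak l$, and $\Omega_{R/K}$ is free on the $\omega_j$.

By the Nullstellensatz there is a $K$-algebra homomorphism $\varepsilon:R\to K$. It need not commute with $D$. However, $q\mapsto\varepsilon(q')-\varepsilon(q)'$ is a $K$-derivation from $R$ to $K$, where $K$ is an $R$-module through $\varepsilon$. So there are $b_j\in K$ with
$$\varepsilon(q')-\varepsilon(q)'=\sum_j b_j\,\varepsilon(X_jq)\qquad(q\in R).\tag{1}$$

Put $\xi=\sum b_j\otimes X_j\in K\otimes\mathfrak l$, $w=\varepsilon(u)\in M(K)$ and $S=\varepsilon(Y)$. By (1), every form $\alpha\in\Omega_{R/C}$ satisfies
$$\varepsilon(\alpha(D))-(\varepsilon\alpha)(D)=\sum_jb_j\,\varepsilon(\alpha(X_j)).$$
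For $\alpha=\varpi$ this says
$$S'=A_w(D)S-S\rho(\xi).$$
Therefore, if $T$ is any invertible solution of
$$T'=\rho(\xi)T,\tag{2}$$
then $ST$ is a value of the system at $w$. Since $S$ has entries in $K$, we get $P=K(T)$.

### Step 3. Characters

A *character* of $\mathfrak l$ is a linear form vanishing on $[\mathfrak l,\mathfrak l]$.

**Claim.** *For every character $\chi$, the primitives of $\chi(\xi)$ lie in $\Theta$.*

Let $G$ be the group attached to $\rho(\mathfrak l)$ by (F1). By (F2), choose $T\in G(\mathcal U)$ satisfying (2). Since $\rho$ is faithful, (F1) shows that $\chi$ comes from a linear form on the Lie algebra of $G/[G,G]$. This group is a product of copies of $\mathbb G_a$ and $\mathbb G_m$. Thus
$$\chi=\Big(d\alpha+\sum c_j\,d\beta_j\Big)\circ\rho$$
for homomorphisms $\alpha:G\to\mathbb G_a$, $\beta_j:G\to\mathbb G_m$ and constants $c_j$.

The elements $\alpha(T)$ and $\beta_j(T)$ lie in $P$, and
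$$\alpha(T)'=d\alpha(\rho(\xi))\in K,\qquad \beta_j(T)'/\beta_j(T)=d\beta_j(\rho(\xi))\in K.$$
So $\alpha(T)+\sum c_j\log\beta_j(T)$ lies in $\Theta$ and has derivative $\chi(\xi)$. This proves the claim.

Suppose $y'\in K$. For $X\in\mathfrak l$ we have $(Xy)'=X(y')=0$, so $\chi(X)=Xy$ is a character. By (1), $(y-\varepsilon(y))'=\chi(\xi)$. This proves (a).

### Step 4. Linear equations

The solutions in $L$ of a homogeneous linear equation for $y$ over $K$ form a finite-dimensional $C$-space, which is stable under $\mathfrak l$. Let $Z$ be the Wronskian matrix of a basis. Then $XZ=Z\rho_1(X)$ for a representation $\rho_1$ of $\mathfrak l$.

It follows that $\mathfrak l$ kills $B=Z'Z^{-1}$. Since $\mathfrak l$ spans $\operatorname{Der}(L/K)$ and $K$ is algebraically closed, $B$ has entries in $K$. Now (1) gives
$$B\varepsilon(Z)-\varepsilon(Z)'=\varepsilon(Z)\rho_1(\xi).$$
Hence $\varepsilon(Z)^{-1}Z$ solves $T_1'=\rho_1(\xi)T_1$. So $K(Z)=K(T_1)$ for every invertible solution $T_1$ of this equation.

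Let $\hat G$ be the group attached by (F1) to $(\rho\oplus\rho_1)(\mathfrak l)$. By (F2), choose the solutions so that $\hat T=(T,T_1)\in\hat G(\mathcal U)$. Consider the homomorphism sending an element of $\hat G$ to its first block and its class in $\hat G/[\hat G,\hat G]$. Its kernel is finite. Indeed, by (F1) the Lie algebra of the kernel lies in $(\rho\oplus\rho_1)(\mathfrak l)$, and $\rho$ is faithful.

Therefore $T_1$ is algebraic over the field generated by $T$ and the elements $\alpha(\hat T)$ and $\beta(\hat T)$, for homomorphisms $\alpha:\hat G\to\mathbb G_a$ and $\beta:\hat G\to\mathbb G_m$. Each $\alpha(\hat T)'$ and each $\beta(\hat T)'/\beta(\hat T)$ has the form $\chi(\xi)$ for a character $\chi$. The claim now gives (b). ∎

## 3. Proof of Theorem B

Each summand in the formula has a primitive of the required kind, which proves sufficiency.

For necessity, apply Theorem A(a) over $\bar K$. A primitive of $f$ has the form $p+\sum c_j\log e_j$, with $p,e_j\in P$ and $p',\,e_j'/e_j\in\bar K$. Here $P=P_0(J_1,\dots,J_N)$, where:

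- $P_0$ is the fraction field of $R_0=\bar K[E_1^{\pm1},\dots,E_s^{\pm1},l_1,\dots,l_t]$;
- the $l_i$ are logarithms of elements of $\bar K$, and each $E_i$ has the form $e^v$ or $v^ae^v$ with $v\in\bar K$;
- each $J_i'$ is $Ev'/v$ with $E=v^ae^v$ one of the $E$'s, or $(\log h)^kh'/(1-h)$, or $\omega_u(D)$. In all cases $J_i'\in R_0$.

By (F3), applied over $P_0$ and then over $\bar K$, a power of $e_j$ is an element of $\bar K$ times a monomial in the $E_i$. So $\log e_j$ is an element of $\bar K$ plus a $C$-linear combination of logarithms of elements of $\bar K$. We add these logarithms to the $l_i$.

Again by (F3), $p=p_0+\sum d_iJ_i$ with $p_0\in P_0$ and $d_i\in C$. Then $p_0'\in R_0$. The ring $R_0$ is a Picard–Vessiot ring, so it consists of exactly those elements of $P_0$ that satisfy a linear differential equation over $\bar K$ [PS, Corollary 1.38]. Hence $p_0\in R_0$, and
$$f=Q_0'+\sum d_iJ_i'\qquad\text{with } Q_0\in R_0.$$

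By (F3), $R_0$ is the direct sum of the $D$-stable spaces $E\cdot\bar K[l_1,\dots,l_t]$, where $E$ runs over the monomials in the $E_i$ modulo $\bar K^*$. Project onto the summand $\bar K[l_1,\dots,l_t]$. This deletes the terms $Ev'/v$ with $E\notin\bar K$, and it fixes $f$ and the other $J_i'$. The result is the stated formula. ∎

If there are no polylogarithms, then $Q'\in\bar K$. In that case (F3) gives $Q=q_0+\sum c_i\log q_i$ with $q_i\in\bar K$.

## 4. Elementary fields and weights

From now on $K$ is an elementary extension of $C(x)$. It is finite over $C(\theta_0,\dots,\theta_n)$, where $\theta_0=x$ and the other $\theta_j$ are the transcendental logarithms and exponentials of the tower. Let $k_j$ be the algebraic closure of $C(\theta_0,\dots,\theta_j)$. Thus $k_{-1}=C$ and $k_n=\bar K$.

For $1\le j\le n$ there are $\ell_j,e_j\in K$ with $e_j'=\ell_j'e_j$, such that one of them is $\theta_j$ and the other lies in $k_{j-1}$. Put
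$$\lambda_j=de_j/e_j-d\ell_j,\qquad W=\operatorname{span}_C(1,\ell_1,\dots,\ell_n).$$
The $\lambda_j$ are closed and vanish on $D$, and $dx,\lambda_1,\dots,\lambda_j$ is a basis of $\Omega_{k_j/C}$.

Let $D,X_1,\dots,X_n$ be the basis dual to $dx,\lambda_1,\dots,\lambda_n$. These derivations commute, because the forms are closed. They preserve $K$ and each $k_j$. For $j\ge0$, the field $k_j$ is the common kernel of $X_{j+1},\dots,X_n$. The $X_i$ act on
$$H=\bar K/\bar K',$$
where $\bar K'$ is the space of derivatives.

The next lemma is the splitting used in [H1, Theorems 19 and 21].

**Lemma 1.** *Let $k$ be algebraically closed and stable under a derivation $\delta$. Let $\gamma_1,\dots,\gamma_d$ be algebraically independent over $k$, with $\delta\gamma_i/\gamma_i\in k$. There is a $k$-linear projection $\Pi$ of $\overline{k(\gamma_1,\dots,\gamma_d)}$ onto $\bigoplus_{q\in\mathbb Q^d}k\gamma^q$ that commutes with $\delta$.*

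*Proof.* For $d=1$, take the normalized trace to $\bigcup_Nk(\gamma^{1/N})$. Then take the Laurent polynomial part in the partial fraction decomposition. Its complement consists of the functions regular at $0$ and vanishing at $\infty$, and is $\delta$-stable. For $d>1$, do this for $\gamma_d$ and repeat on the coefficients. ∎

**Proof of Corollary D.** Suppose $f\in K$ has a primitive in a special extension $L$ of $k_0$. Adjoining the tower of $K$, we may assume that $K\subset L$ and that the $\lambda_j$ are, up to sign, entries of $\varpi$. They are independent in $\Omega_{L/k_0}$, so each $X_j$ on $K$ extends to an element of the Lie algebra $\mathfrak l$ of §2.

Hence every element of $C[X_1,\dots,X_n]f$ has a primitive in $L$. By (F3), the image of this space in $H$ has dimension at most $\operatorname{trdeg}(L/k_0)$.

Now take $\theta_1=\log x$ and $f=\theta_2=\exp(x\theta_1)$. Then $X_1f=-xf$. So $p(x)f\in\bar K'$ for some polynomial $p\ne0$. By Lemma 1 and a trace,
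$$p(x)=q'+(1+\theta_1)q\qquad\text{for some } q\in C(x,\theta_1).$$
A finite pole of $q$, as a function of $\theta_1$, would give a pole of higher order in $q'$. So $q$ is a nonzero polynomial in $\theta_1$. The right side then has positive degree in $\theta_1$, a contradiction. ∎

### Effective tools

Assume now the hypotheses of Theorem C. A **known space** is a finite-dimensional $C$-space for which we can compute a basis.

We use standard effective algebra: finite extensions, relative algebraic closures, linear relations over $\mathbb Q$ or $C$, elimination, normalization, Puiseux expansions and Riemann–Roch spaces. The map $\Pi$ is computable. We also use two published algorithms, valid in every explicitly given elementary extension $K_1$ of $C(x)$.

**(R)** [Ri, Br]. One can decide whether an element of $K_1$ has an elementary integral, and find it.

**(S)** [Si]. Given $\gamma\in K_1$ and a known space $V\subset K_1$, the space $\{y\in K_1: y'+\gamma y\in V\}$ is known. This is the first-order case of Singer's solution of parameterized linear equations.

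By (S) and a trace, the primitives in $\bar K$ of the elements of a known space form a known space.

### Terms

Write $[u]$ for the class of $u$ in $(\bar K^*/C^*)\otimes_{\mathbb Q}C$. For $s\in\mathbb Q^n$ put $e^s=\prod e_i^{s_i}$, which is defined up to a constant factor. Since the $\lambda_i$ are independent, the $[e_i]$ are independent, and the $\ell_i$ are $\mathbb Q$-independent modulo $C$.

Let $\mathcal N$ be the finite set of valuations of $K$ given by the components of the divisors of the $e_i$ on a normal projective model of $K/C$. These divisors are independent and have degree zero. Hence
$$s\in\mathbb R^n\ \text{ and }\ \sum_i s_i\nu(e_i)\ge0\ \text{ for all }\nu\in\mathcal N\quad\Longrightarrow\quad s=0.\tag{3}$$
On the nonzero elements of a known space, each $\nu$ takes a finite, computable set of values.

Suppose $v\in\bar K\setminus C$, $g\in\bar K^*$ and $a\in C$ satisfy
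$$g'/g=v'+av'/v,$$
and put $\tau=gv'/v$. The form $dg/g-dv-a\,dv/v$ is closed and vanishes on $D$. Its values $r_i$ on the $X_i$ are therefore constants, and it equals $\sum r_i\lambda_i$. We call $r\in C^n$ the **weight** of $\tau$. By (F4),
$$v\in\sum r_i\ell_i+C,\qquad [g]=a[v]+\sum r_i[e_i].\tag{4}$$
In particular $v\in W\subset K$ and $r\ne0$. A direct computation gives
$$X_i\tau=r_i\tau+(g\,X_iv/v)'.\tag{5}$$
So each $X_i$ acts on the class of $\tau$ in $H$ as the scalar $r_i$.

Applying $\mathbb Q$-linear maps $C\to\mathbb Q$ to (4) gives two cases.

- If $a$ is rational, then $r\in\mathbb Q^n$, the weight $r$ is determined by $v$, and $g\in C^*e^rv^a$.
- If $a$ is irrational, then $v$ and $g$ are both constant multiples of rational power products of the $e_i$.

In both cases a power of $g$ lies in $K$. So the trace to $K$ kills $\tau$ unless $g\in K$.

Next, $g'=(gv)v'/v+a\,gv'/v$, and $(gv)v'/v$ has parameter $a+1$. Modulo derivatives of elements of $gC(v)$, we may therefore shift a nonintegral $a$ by any integer, and replace an integral $a$ by $0$.

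Accordingly, a **term** is such a $\tau$, with its data $(a,v,g)$, for which $g\in K$ and either $a\notin\mathbb Q$ or $0\le a<1$. It is *rational* or *irrational* according as $a$ is. Its **type** is $(a\bmod\mathbb Z,\ v)$. Given a type, (S) finds a term of that type or shows that there is none. An **independent sum** is a finite sum of terms whose classes in $H$ are linearly independent. Its terms have distinct types.

By Theorem B and the trace to $K$, an element $f\in K$ is integrable in the sense of Theorem C if and only if
$$f=q_0'+\sum c_iq_i'/q_i+\sigma\tag{6}$$
with $q_i\in K$, $c_i\in C$ and $\sigma$ an independent sum.

We will also use the following observation.

**(T)** Given $v\in K\setminus C$ and $\gamma\in\bar K^*$, the $q\in\mathbb Q$ with $\gamma v^q\in K$ have computably bounded denominators.

Indeed, $v^q\in K(\gamma)$, so it suffices to take a discrete valuation of $K(\gamma)$ that is nonzero on $v$. In particular, a given $v$ occurs in only finitely many rational types, and we can list them.

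## 5. Irrational terms

**Lemma 2.** *Let $V\subset\bar K$ be a known space. One can compute a finite set containing all types that occur in independent sums $\sigma\in V+\bar K'$ consisting of irrational terms.*

*Proof.* **Finitely many families.** An irrational term has $v=ce^s\in W$. Each $\nu\in\mathcal N$ takes finitely many values on $W\setminus\{0\}$, and these values determine $s$ by (3). So $v\in Cv_0$, where $v_0=e^s$ belongs to a computable finite list of pairwise nonproportional nonconstant elements.

For each $v_0$, let $\Gamma$ be the group of all $\gamma=ce^s$ ($c\in C^*$, $s\in\mathbb Q^n$) such that
$$\gamma'/\gamma=\kappa v_0'+bv_0'/v_0\qquad\text{for some }\kappa,b\in C.$$
It is computable by linear algebra. It contains $v_0$, and it contains $g$ for every irrational term with $v\in Cv_0$. The form
$$\lambda_\gamma=d\gamma/\gamma-\kappa\,dv_0-b\,dv_0/v_0$$
is a constant combination of the $\lambda_i$. Let $\mathfrak a(v_0)\subset\bigoplus CX_i$ be the annihilator of all the $\lambda_\gamma$.

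**Separating the families.** We claim that $\mathfrak a(v_0)$ annihilates the weight of an irrational term exactly when $v\in Cv_0$. One direction is clear.

For the other, $dg/g-dv-a\,dv/v$ is a constant combination of the $\lambda_\gamma$. By (F4), $v=\kappa v_0+c$, and $[g]-a[v]$ lies in the $C$-span of $[\Gamma]$. Since $a$ is irrational, $v\in\Gamma$. So $1/(\kappa v_0+c)\in C+C/v_0$, which forces $c=0$.

Fix $v_0$. Form all products having one factor from a basis of $\mathfrak a(\tilde v)$ for each other element $\tilde v$ of the list. By (5), each product kills the classes of all terms with $v\notin Cv_0$. Each term with $v\in Cv_0$ survives at least one product. Replacing $V$ by its images under these products, we may assume that all terms of $\sigma$ have $v\in Cv_0$.

**One family.** Put $\delta=D/v_0'$ and $E=\overline{C(\Gamma)}$. The field $E$ is $\delta$-stable, and
$$\sigma/v_0'=h+\delta y\in E,\qquad h\in V/v_0',\quad y\in\bar K.$$

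The basis dual to the closed forms $dv_0,\lambda_1,\dots,\lambda_n$ consists of $\delta$ and the derivations $\tilde X_i=X_i-(X_iv_0)\delta$, so these commute. A derivation kills $E$ exactly when it is annihilated by $dv_0$ and all the $\lambda_\gamma$. Hence the $\tilde X$ with $X\in\mathfrak a(v_0)$ span $\operatorname{Der}(\bar K/E)$. For these we have $\delta(\tilde Xy)=-\tilde Xh$, so $\tilde Xy$ lies in a known space.

Choose a transcendence basis $z_1,\dots,z_t$ of $\bar K/E$. Each $\partial y/\partial z_i$ then lies in a known space. Write $\delta=\delta_0+\sum(\delta z_i)\,\partial/\partial z_i$. Let $\operatorname{ct}:\bar K\to E$ be the constant term of an iterated Puiseux expansion in the $z_i$. It is $E$-linear and commutes with $\delta_0$. Therefore
$$\sigma/v_0'=\operatorname{ct}\Big(h+\sum_i(\delta z_i)\frac{\partial y}{\partial z_i}\Big)+\delta(\operatorname{ct}y)\ \in\ V_1+\delta E$$
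for a known space $V_1\subset E$.

Extend $v_0$ to a $\mathbb Q$-basis $v_0,\gamma_1,\dots,\gamma_d$ of $\Gamma/C^*$. An element of $\Gamma$ that is algebraic over $C(v_0)$ has $\kappa=0$ and $b\in\mathbb Q$. So the $\gamma_i$ are algebraically independent over $\overline{C(v_0)}$ by (F3), and Lemma 1 applies.

Each term has $g=c\gamma^qv_0^{q_0}$ with $q\in\mathbb Q^d$ and $q_0\in\mathbb Q$. If $\gamma^q$ does not occur in $\Pi V_1$, the terms with this $q$ add up to a derivative. By independence there are no such terms. This leaves finitely many $q$. Each determines $v$ and $a-q_0$, and (T) leaves finitely many $q_0$ modulo $\mathbb Z$. ∎

## 6. Finding all possible terms

Let $0\le j\le n$. Let $G\in\bar K^*$ satisfy $G'/G\in k_j$, and let $V\subset k_j$ be a known space. Put $\nabla=D+G'/G$. A **solution** of the problem $(j,G,V)$ is an independent sum $\sigma$ whose terms all have $v\in k_j$ and $g\in Gk_j$, and which satisfies
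$$\sigma/G=h+\nabla y\qquad\text{for some }h\in V,\ y\in k_j.\tag{7}$$

**Proposition 3.** *One can compute a finite set containing all types that occur in solutions of $(j,G,V)$.*

The proof is by induction on $j$. Write $k=k_{j-1}$ and $\theta=\theta_j$. A term is **top** if $v\notin k$, and **lower** otherwise. In §§6.1–6.3 we list the top types. In §6.4 we reduce the lower terms to level $j-1$.

Two changes of the problem are harmless. First, we may multiply $G$ by an element of $k_j^*$ and rescale $V$. Second, we may *discard* finitely many types once they are listed. To do this, add to $V$ one function $\tau/G$ for each such type with $v\in k_j$ and $g\in Gk_j$, and delete these types from $\sigma$.

### 6.1. The curve

For $i>j$, every term of a solution has $r_i=X_ig/g=X_iG/G$. So these coordinates of the weight are known constants. Put $\eta=\sum_{i>j}r_i\ell_i$. By (4),
$$v=\eta+\sum_{i\le j}r_i\ell_i+c,\qquad c\in C.\tag{8}$$
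We may assume $\eta\in k_j$, since otherwise there are no terms.

Let $F_0$ be a finite extension of $C(\theta_0,\dots,\theta_j)$ containing $V$ and $K(G)\cap k_j$. It contains $\eta$, $G'/G$, and every $v$ and $g/G$. Taking a trace, we may assume $y\in F_0$ in (7). We regard $F=kF_0$ as the function field of a curve over $k$.

Let $p$ be a place of $F/k$ at which $\theta$ is finite, and nonzero if $\theta$ is an exponential. Put $t=\theta-\theta(p)$. Then $t'$ is a unit at $p$, since otherwise $\theta-\theta(p)$ or $\theta/\theta(p)$ would be constant. Normalize the order at $p$ by $\operatorname{ord}t=1$. Then
$$\operatorname{ord}z'=\operatorname{ord}z-1\ \text{ if }\operatorname{ord}z\ne0,\qquad \operatorname{ord}z'>-1\ \text{ if }\operatorname{ord}z=0.\tag{9}$$

If $p$ is also unramified over $k(\theta)$, then $D$ preserves regular functions, and $z'/z-(\operatorname{ord}z)\,t'/t$ is regular. If moreover $G'/G$ is regular at $p$, then $\nabla y$ cannot have a simple pole there.

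### 6.2. Top terms when $\theta$ is an exponential or $j=0$

Here (8) gives $v\in\eta+k$. If $\eta\in k$, there are no top terms. Otherwise all terms are top.

Let $\Sigma$ consist of the zeros and poles of $\theta$, the places ramified over $k(\theta)$, the poles of $\eta$, of $G'/G$ and of the elements of $V$, and the zeros of $d\eta\in\Omega_{F/k}$. At $p\notin\Sigma$, comparing logarithmic derivatives gives
$$\operatorname{ord}(g/G)=a\operatorname{ord}v.$$

Suppose some $v$ vanishes at $p\notin\Sigma$. The zero is simple, so $a$ is an integer, and hence $a=0$. Only one element of $\eta+k$ vanishes at $p$. So exactly one summand of $\sigma/G$ has a pole at $p$, and that pole is simple. This contradicts (7).

Thus $v=\eta-\eta(p)$ for some $p\in\Sigma$. By (T) we can list the rational types, and we discard them. Lemma 2 lists the remaining types.

### 6.3. Top terms when $\theta$ is a logarithm

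Now $e_1,\dots,e_j\in k$. For two terms $(a,v,g)$ and $(\tilde a,\tilde v,\tilde g)$ of a solution, (4) therefore gives
$$\operatorname{div}(g/\tilde g)=a\operatorname{div}v-\tilde a\operatorname{div}\tilde v$$
on the curve. If one top term is irrational, it follows that all terms are irrational. Lemma 2 lists the types in such solutions.

It remains to treat solutions whose top terms exist and are all rational. Then $r_{j+1},\dots,r_n$ are rational, and we may take $G=\prod_{i>j}e_i^{r_i}$, choosing $F_0$ accordingly. Thus $\nabla=D+\eta'$. A top term satisfies
$$\tau/G=\beta v^{a-1}v',\qquad \beta\in C^*\prod_{i\le j}e_i^{r_i}\subset k,\qquad v\in\eta+r_j\theta+k,\qquad v^a\in F.\tag{10}$$
Lower terms can occur only if $\eta'\in k$. They then satisfy $\tau/G\in k$, by (F3).

The degree of $v$ on the curve is at most the sum of the degrees of $\eta$ and $\theta$. Since $v^a\in F$, this bounds the denominator of $a$. The equations $\nu(e^r)=\nu(g)-a\nu(v)$, for $\nu\in\mathcal N$, then bound the denominators of $r$. So we know a positive integer $N$ with $Na\in\mathbb Z$ and $Nr\in\mathbb Z^n$ for all top terms.

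The difficulty is to bound $r_j$, as the family $\operatorname{li}(x^r)$ shows. We do this in four steps.

#### Step 1. Each value of $r_j$ allows boundedly many types

Let $\Sigma$ consist of the poles of $\theta$, of $\eta$ and of the elements of $V$, together with the places ramified over $k(\theta)$. We claim that every top term satisfies:

$$v\text{ vanishes at a place of }\Sigma,\text{ or }v\text{ has a multiple zero.}\tag{11}$$

Otherwise $v$ has a simple zero $p\notin\Sigma$, and $a=0$ by (10). Lower terms are regular at $p$. So are the top terms with $a>0$, for which $\tau/G=(\beta/a)(v^a)'$. Since $\sigma/G$ cannot have a simple pole at $p$,
$$\sum\beta\operatorname{ord}v=0,$$
where the sum is over the top terms with $a=0$ and $v(p)=0$.

These terms have distinct weights, because their types are distinct. A difference $s\in\mathbb Q^j$ of two of their weights satisfies $\sum s_i\ell_i(p)\in C$. Any rational solution of this condition with $s_j=0$ is zero, so the differences lie on one line.

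Hence the $\beta$'s are, up to a common factor, constant multiples of distinct rational powers of one nonconstant element. They are linearly independent over $C$. This contradiction proves (11).

By (11), $v=z-z(p)$, where $z=\eta+r_j\theta$ and $p$ lies in $\Sigma$ or is a zero of $dz\in\Omega_{F/k}$. The number of such places is bounded in terms of $|\Sigma|$, the genus, and the degrees of $\eta$ and $\theta$. So for each $r_j$ we can list the possible types. Their number is at most a computable constant $M_1$, independent of $r_j$.

#### Step 2. The weights lie on a computable curve

Consider the set of $(r_1,\dots,r_j)\in C^j$ such that, for some $c\in C$, the function (8) is not in $k$ and satisfies (11). This set is constructible, and computable by elimination. Its image under
$$r\mapsto\Big(r_j,\ \sum_{i<j}r_i\ell_i\bmod C\Big)$$
has finite fibres over the $r_j$-line, and so does the closure of this image.

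Let $Z_1\subset C^j$ be the preimage of that closure. Each fibre of $Z_1$ over the $r_j$-line is a finite union of translates of
$$\Lambda=\Big\{s\in C^{j-1}:\ \sum s_i\ell_i\in C\Big\}.$$

Expand equations for $Z_1$ in a $\mathbb Q$-basis of the span of their coefficients. The resulting equations over $\mathbb Q$ define a set $Z$. It contains $Z_1\cap\mathbb Q^j$, and it lies in every $\operatorname{Aut}(C)$-conjugate of $Z_1$.

The space $\Lambda$ contains no nonzero rational vector. The intersection of all its conjugates is defined over $\mathbb Q$, so it is zero, and finitely many conjugates already have intersection zero. Hence $Z$ has finite fibres over the $r_j$-line.

So $\dim Z\le1$, and $Z$ contains $(r_1,\dots,r_j)$ for every top term.

#### Step 3. The sum of the top terms lies in a known space

At each pole of $\theta$, the function $\eta+r_j\theta$ is regular for at most one value of $r_j$. List and discard the top types with these values. Every remaining top $v$ has a pole at every pole of $\theta$.

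We show that the polar parts of $y$ in (7) lie in known spaces.

*Places where $\theta$ is finite.* We use (9) and (10).

- If $\eta$ is regular, then $\operatorname{ord}(\sigma/G)\ge-1$, and $\nabla$ lowers each negative order by exactly $1$.
- If $\eta$ has a pole of order $\mu$, then $\operatorname{ord}(\sigma/G)>-\mu-1$ because $a<1$, and $\nabla$ lowers every order by exactly $\mu+1$.

In both cases (7) determines the polar part of $y$ from $h$, linearly and coefficient by coefficient. It vanishes outside a known finite set of places.

*Poles of $\theta$.* Expand in decreasing fractional powers of $\theta$, and write $\deg$ for the leading exponent. Note that $v'-\eta'\in k$ and $\deg v>0$ for top terms.

Suppose $d=\deg\eta'>0$. Then there are no lower terms, $\deg(\sigma/G)<d$, and $\nabla$ raises every degree by exactly $d$. So $h$ determines the part of $y$ of degree $\ge0$.

Suppose instead that $\deg\eta'\le0$. Then each top $\tau/G$ has negative degree. So $\nabla y$ agrees with $-h$ in positive degrees, and also in degree $0$ if $\eta'\notin k$.

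In this case we must bound $m=\deg y$. We claim that $\deg\nabla y\ge m-1$ if $m\ne0$. Write $y=y_m\theta^m\exp(\zeta)$ with $\zeta$ a series of negative degree. The coefficient of $\theta^{-1}$ in
$$\nabla y/y=y_m'/y_m+m\theta'/\theta+(\eta+\zeta)'$$
is $m\theta'+b'$, where $b\in k$ is the coefficient of $\theta^{-1}$ in $\eta+\zeta$. It is nonzero, because $m\theta+b$ is not constant. This proves the claim and bounds $m$.

The coefficient of $\theta^i$ in $\nabla y$ is $y_i'+\gamma y_i$ plus a known $k$-linear combination of the $y_l$ with $l>i$. Here $\gamma$ is the constant term of $\eta'$. Since $y\in F_0$, all the $y_i$ lie in one computable elementary field. Applying (S) from the top down puts each $y_i$ with $i>0$ in a known space. If $\eta'\notin k$, it does the same for $y_0$.

*Conclusion.* Polar parts determine a function modulo $k$. So linear algebra in a Riemann–Roch space gives $y\in U+k$ for a known space $U$. Let $\sigma_{\rm top}$ be the sum of the top terms.

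- If $\eta'\notin k$, we also control the constant term of $y$ at a pole of $\theta$. Then $y$ lies in a known space, and so does $\sigma=\sigma_{\rm top}$.
- If $\eta'\in k$, then $\sigma_{\rm top}/G\in V+\nabla U+k$, and its constant term at a pole of $\theta$ is zero. Again $\sigma_{\rm top}$ lies in a known space.

#### Step 4. Bounding the weights

Write $\sigma_{\rm top}=\sum_r\sigma_r$, where $\sigma_r$ collects the top terms of weight $r$. By independence, each $\sigma_r$ that occurs is nonzero.

The $X_i$ preserve $Gk_j$. Let $P\in C[X_1,\dots,X_n]$. By (5), multiplying each term of $\sigma$ by the value of $P$ at its weight gives a solution of $(j,G,G^{-1}P(GV))$. By Step 3,
$$\sigma_P:=\sum_rP(r)\sigma_r\quad\text{lies in a known space depending on }P.\tag{12}$$

Fix $\nu\in\mathcal N$, extend it to $\bar K$, and put $\varphi(r)=\sum r_i\nu(e_i)$. We claim that there is a computable integer $B$ with
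$$|\nu(\sigma_r)-\varphi(r)|\le B.\tag{13}$$

Put $v_r=\sum r_i\ell_i$. Then $\sigma_r=e^rv_r'\psi(v_r)$, where $\psi(z)$ is a nonzero sum of at most $M_1$ functions $c(z+b)^{a-1}$ with $b,c\in C$. The function $\psi$ has degree at most $M_1N^{M_1}$ on a cover of the $z$-line. So all its orders are bounded in absolute value by this number.

The restriction of $\nu$ to $C(v_r)$ is either trivial or a multiple of the order at a point. In the second case the multiplier is $|\nu(v_r-b)|$ for some $b\in C$. Since $\nu$ is bounded on the nonzero elements of $W$ and of $W'$, (13) follows.

Regard $\varphi$ as an affine function on $Z$. Choose $B_0$ smaller than every rational number that is the constant value of $\varphi$ on a component of $Z$. Every rational value below $B_0$ is then taken at no more than $\deg Z$ points of $Z$.

Let $m=\min_r\nu(\sigma_r)$, and suppose $m<B_0-B$. By (13), the weights attaining $m$ satisfy
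$$\varphi(r)\in[m-B,m+B]\cap\tfrac1N\mathbb Z.$$
So there are at most $M_2=(2NB+1)\deg Z$ of them. Choose $P$ of degree less than $M_2$ that vanishes at all of them except exactly one. Then $\nu(\sigma_P)=m$.

By (12) applied to monomials, all $\sigma_P$ with $\deg P<M_2$ lie in one known space. So in every case $m$ has a computable lower bound. By (13), so does $\varphi(r)$ for every top weight $r$.

Doing this for all $\nu\in\mathcal N$ confines $r$ to a computable polyhedron, which is bounded by (3). Since $Nr\in\mathbb Z^n$, finitely many weights remain. Step 1 lists their types.

### 6.4. Lower terms

If $j=0$, there are no lower terms. Otherwise discard the top types, so that every term has $v\in k$.

By §4, each $g$ lies in $e^sk$ for some $s\in\mathbb Q^n$. This $s$ satisfies $e^s\in Gk_j$ and $(e^s)'/e^s\in k$. Equivalently,
$$\sum_ls_l\frac{X_ie_l}{e_l}=\frac{X_iG}{G}\quad(i>j),\qquad \sum_ls_l\,X_i\ell_l'=0\quad(i\ge j).$$
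If these linear equations have no rational solution, there are no terms. Otherwise replace $G$ by $e^s$ for one solution $s$. Now $G'/G\in k$, and each $g/G\in k_j$ has logarithmic derivative in $k$.

*Suppose $\theta$ is an exponential.* By (F3), each $g/G$ lies in $k\theta^q$ for some $q\in\mathbb Q$. Apply the projection $\Pi$ of Lemma 1 to (7); it commutes with $\nabla$. The terms with a given $q$ form a solution of $(j-1,G\theta^q,V_q)$, where $V_q$ is the space of coefficients of $\theta^q$ in $\Pi V$.

For all but finitely many $q$ we have $V_q=0$, and then independence excludes any terms. For the remaining $q$ we use the induction hypothesis.

*Suppose $\theta$ is a logarithm.* By (F3), each $g/G$ lies in $k$. On $k_j$ we have $X_j=-\partial/\partial\theta$. This derivation commutes with $\nabla$ and kills $\sigma/G$. Thus $(GX_jy)'=-GX_jh$, so $X_jy$ lies in a known space.

Expand at $\theta=\infty$, and let the subscript $0$ denote the constant term. Then (7) gives
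$$\sigma/G=h_0-\theta'(X_jy)_0+\nabla y_0.$$
So $\sigma$ is a solution of $(j-1,G,V_1)$ for a known space $V_1\subset k$, and the induction hypothesis applies. This proves Proposition 3. ∎

## 7. Proof of Theorem C

Apply Proposition 3 with $j=n$, $G=1$ and $V=\operatorname{span}_C(X_1f,\dots,X_nf)$. Let $\tau_1,\dots,\tau_m$ be terms representing the listed types for which a term exists.

Suppose (6) holds. Since $X_i(q'/q)=(X_iq/q)'$, equation (5) gives
$$X_if\equiv\sum_{\tau\text{ in }\sigma}r_i(\tau)\,\tau\pmod{\bar K'}.$$
Every term has some $r_i\ne0$, so its type has been listed. Hence the class of $\sigma$ lies in the span $H_0\subset H$ of the classes of the $\tau_l$.

Using (S), solve the following linear conditions for constants $c_1,\dots,c_m$:
$$X_i\Big(f-\sum_lc_l\tau_l\Big)\in\bar K'\qquad(1\le i\le n).\tag{14}$$
If there is no solution, then (6) is impossible.

Otherwise choose any solution. The space $H_0$ is a sum of joint eigenspaces with nonzero weights, so the $X_i$ have no common kernel on it. Therefore (14) determines the class of $\sum c_l\tau_l$ uniquely. If (6) holds, this is the class of $\sigma$.

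Thus $f$ is integrable if and only if $f-\sum c_l\tau_l$ has an elementary integral. Algorithm (R) decides this and finds the integral. Adding $\sum c_l\int\tau_l$ gives a primitive of $f$.

If only $\operatorname{Ei}$, only $\operatorname{erf}$, or only these two are allowed, Theorem B restricts the terms in (6) to $a=0$, to $a=\frac12$, or to these two values. We keep only those types in the list and proceed as before. ∎

**Scope.** Theorems A and B are structure theorems. We do not give a decision procedure for polylogarithms or for general holonomic functions, and we make no complexity claim for Theorem C.

## References

- [Ba1] J. Baddoura, A conjecture on integration in finite terms with elementary functions and polylogarithms, *Proc. ISSAC 1994*.
- [Ba2] J. Baddoura, Integration in finite terms with elementary functions and dilogarithms, *J. Symbolic Comput.* 41 (2006), 909–942.
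- [Bl] S. Blake, Parallel integration over simple radical extensions III: antiderivatives in terms of special functions, arXiv:2610.04477.
- [BCFN] D. Blázquez-Sanz, G. Casale, J. Freitag, J. Nagloo, A differential approach to Ax–Schanuel, I, arXiv:2102.03384.
- [Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
- [Br] M. Bronstein, Integration of elementary functions, *J. Symbolic Comput.* 9 (1990), 117–173.
- [Ch] G. W. Cherry, Integration in finite terms with special functions: the error function, *J. Symbolic Comput.* 1 (1985), 283–302; the logarithmic integral, *SIAM J. Comput.* 15 (1986), 1–21.
- [H1] W. Hebisch, Integration in terms of exponential integrals and incomplete gamma functions I, arXiv:1802.05544.
- [H2] W. Hebisch, Integration in terms of polylogarithm, arXiv:1810.05865.
- [H3] W. Hebisch, Symbolic integration in the spirit of Liouville, Abel and Lie, arXiv:2104.06226.
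- [JK] R. Jaoui, J. Kirby, Integration in finite terms and exponentially algebraic functions, arXiv:2510.26248.
- [KS] Y. Kaur, V. R. Srinivasan, Integration in finite terms with dilogarithmic integrals, logarithmic integrals and error functions, *J. Symbolic Comput.* 94 (2019), 210–233.
- [Kn] P. H. Knowles, Integration of a class of transcendental Liouvillian functions with error-functions, I and II, *J. Symbolic Comput.* 13 (1992) and 16 (1993).
- [Ko1] E. R. Kolchin, Algebraic groups and algebraic dependence, *Amer. J. Math.* 90 (1968), 1151–1164.
- [Ko2] E. R. Kolchin, *Differential Algebra and Algebraic Groups*, Academic Press, 1973.
- [KuS] P. Kumbhakar, V. R. Srinivasan, Liouville's theorem on integration in finite terms for $\mathrm D_\infty$, $\mathrm{SL}_2$ and Weierstrass field extensions, arXiv:2308.00659.
- [LL] U. Leerawat, V. Laohakosol, A generalization of Liouville's theorem on integration in finite terms, *J. Korean Math. Soc.* 39 (2002).
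- [Ni] K. Nishioka, Lie extensions, *Proc. Japan Acad. Ser. A* 73 (1997).
- [PS] M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.
- [Ri] R. H. Risch, The solution of the problem of integration in finite terms, *Bull. Amer. Math. Soc.* 76 (1970), 605–608.
- [Ro] M. Rosenlicht, On Liouville's theory of elementary functions, *Pacific J. Math.* 65 (1976), 485–492.
- [Si] M. F. Singer, Liouvillian solutions of linear differential equations with Liouvillian coefficients, *J. Symbolic Comput.* 11 (1991), 251–273.
- [SSC] M. F. Singer, B. D. Saunders, B. F. Caviness, An extension of Liouville's theorem on integration in finite terms, *SIAM J. Comput.* 14 (1985), 966–990.
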